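\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\F{\mathbf{F}}
\newcommand\N{\mathrm{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cD{\mathcal{D}}
\newcommand\cV{\mathcal{V}}
\newcommand\cG{\mathcal{G}}
\newcommand\mf{\mathfrak}
\newcommand\eps{\varepsilon}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Reg{\operatorname{Reg}}

\begin{document}

\title{Elliptic curves of prescribed order in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
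Given an integer $n$ and its factorization, how quickly can one find a prime $p$ and an elliptic curve over $\F_p$ with exactly $n$ points? Br\"oker and Stevenhagen gave an algorithm and argued heuristically that it takes polynomial time for almost all $n$. We prove unconditionally that it takes expected time $O((\log n)^{4+\eps})$ for at least one sixth of the integers in every arithmetic progression.

The proof locates the threshold at which small discriminants begin to suffice. The orders of curves over prime fields with CM discriminant at most $(\log n)^{2-\eps}$ have density zero, while for $(\log n)^{2+\eps}$ their lower density is at least $1/6$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the inverse of the point counting problem for elliptic curves: an integer $n$ is given, and one must produce a finite field and a curve over it with $n$ points. We show that this can be done in polynomial time for a positive proportion of all $n$, provided that $n$ is given in factored form.

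\begin{theorem}[Main theorem]\label{main}
Let $\eps>0$. There is a set $\mathcal S$ of positive integers, of lower relative density at least $1/6$ in every arithmetic progression, with the following property. Given $n\in\mathcal S$ and its factorization, the algorithm of Br\"oker and Stevenhagen returns a prime $p$ and an elliptic curve $E/\F_p$ with $\#E(\F_p)=n$ after an expected number $O_\eps((\log n)^{4+\eps})$ of bit operations.
\end{theorem}

The algorithm, which we recall in Section \ref{sec2}, was introduced in \cite{BS}. It rests on the method of complex multiplication, familiar from the work of Atkin and Morain \cite{AM} on primality proving. Under two assumptions of randomness, one about ideal classes and one about primes, Br\"oker and Stevenhagen found its running time to be $O(2^{\omega(n)}(\log n)^{4+\eps})$, where $\omega(n)$ is the number of distinct prime factors of $n$. They later gave a heuristically faster version for prime $n$ \cite{BS2}. By comparison, trying random curves takes about $n^{1/2}$ steps, and the deterministic algorithm of Shparlinski and Sutherland \cite{SS} for the related problem of prescribing a divisor of the order is also exponential. Any fixed CM field handles a set of $n$ of density zero. We know of no earlier proof of a polynomial, or even subexponential, running time on a set of positive density.

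The unproved part of the analysis in \cite{BS} is the size of the discriminant. Let $\delta(n)$ be the least value of $|D|$, where $D$ is the discriminant of an imaginary quadratic field containing an algebraic integer $\nu$ such that
\begin{equation}\label{basic}
\N\nu=n\qquad\text{and}\qquad \N(\nu-1)\ \text{is prime}.
\end{equation}
Put $\delta(n)=\infty$ if there is no such field. By Deuring's theory, \eqref{basic} says that $1-\nu$ is the Frobenius endomorphism of an elliptic curve over a prime field with $n$ points. The heuristic in \cite{BS} predicts that $\delta(n)\leq(\log n)^{2+\eps}$ for almost all $n$. The next two results show that the exponent $2$ cannot be lowered, and that it suffices for a sixth of all integers.

\begin{theorem}[Upper bound]\label{upper}
Let $0<\eps<1$. The number of $n\leq X$ with $\delta(n)\leq(\log X)^{2-\eps}$ is $\ll_\eps X(\log X)^{-\eps/3}$.
\end{theorem}

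\begin{theorem}[Lower bound]\label{lower}
Let $\eps>0$, and fix a residue class $a_0\pmod{Q_0}$. As $X\to\infty$,
\[
\#\{n\leq X:\ n\equiv a_0\!\!\pmod{Q_0},\ \ \delta(n)\leq(\log n)^{2+\eps}\}\geq\Big(\frac16-o(1)\Big)\frac X{Q_0}.
\]
\end{theorem}

Here is an informal account of the proofs. A field of discriminant $D$ contains on average about $|D|^{-1/2}$ integers of norm $n$, and for each of them $\N(\nu-1)$ is prime with probability about $1/\log n$. The fields with $|D|\leq\Delta$ therefore supply about $\sqrt\Delta/\log n$ solutions of \eqref{basic} on average. This gives Theorem \ref{upper}.

For Theorem \ref{lower} we must show that the solutions are not concentrated on a thin set of $n$. As in Romanoff's theorem \cite{Rom}, this calls for a second moment and an upper bound sieve. We replace the primality condition by a sieve weight whose total mass is six times that of the primes, and prove that the resulting count is close to its mean for \emph{almost all} $n$. A sixth of the mass cannot then be carried by less than a sixth of the integers.

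The variance involves pairs $\nu,\nu'$ of equal norm in two different fields, subject to congruences $\nu\equiv1\pmod{\mf e}$ and $\nu'\equiv1\pmod{\mf e'}$. We parametrize these pairs by relative norms from the compositum of the two fields. The congruences then define conics over finite fields, and Weil's bound allows $\N\mf e\,\N\mf e'$ to be nearly as large as $X^{2/3}$. Each of the two sieves may thus have level nearly $X^{1/3}$, which accounts for the number $6$.

Second moments of this kind, without the sieve weights, appear in work on the integers $x^2+dy^2$. Diao \cite{Diao} and Green and Soundararajan \cite{GS} treat them using class group characters of the compositum. From \cite{GS} we take the device of averaging over prime discriminants with prescribed behaviour at the small primes, and the argument for Proposition \ref{pE} below.

Our results fall short of the full prediction of \cite{BS} in two respects. We obtain the proportion $1/6$ rather than $1$, and the parity phenomenon prevents an upper bound sieve from giving more than $1/2$. Also, we prove nothing about prime values of $n$.

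\medskip
\emph{Notation.} We write $\N$ for the absolute norm, $\chi_D$ for the Kronecker symbol, and $\phi$ for Euler's function on integers or ideals. Siegel's theorem is used throughout, so our estimates are ineffective.

\medskip
\emph{Plan of the paper.} In Section \ref{sec2} we deduce Theorem \ref{main} from the two bounds. Section \ref{sec3} collects standard tools, and Section \ref{sec4} proves Theorem \ref{upper}. In Sections \ref{sec5} and \ref{sec6} we reduce Theorem \ref{lower} to five propositions, which are proved in the remaining sections. The main one is Proposition \ref{pC}, treated in Sections \ref{sec9} and \ref{sec10}.

\section{The two bounds imply the main theorem}\label{sec2}

The algorithm of \cite{BS} runs through the imaginary quadratic fields in order of increasing $|D|$. In each it lists the ideals of norm $n$, finds the generators $\nu$ of those that are principal, and tests $\N(\nu-1)$ for primality. On meeting a prime $p$, it finds a root $j\in\F_p$ of the Hilbert class polynomial of discriminant $D$, and returns the curve with invariant $j$ that has $n$ points. We assume fast multiplication, and use the subroutines described in \cite[\S\S2--4]{BS}.

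Suppose $\eps<1$, and put $\eps_1=\eps/10$ and $\Delta(n)=(\log n)^{2+\eps_1}$. Let $I(n)$ be the total number of ideals of norm $n$ in the fields with $|D|\leq\Delta(n)$. The hyperbola method gives
\[
\sum_{n\leq X}(1*\chi_D)(n)=L(1,\chi_D)X+O(|D|\sqrt X).
\]
Hence $\sum_{n\leq X}I(n)\ll X\Delta(X)\log\Delta(X)$, and so $I(n)\leq(\log n)^{2+2\eps_1}$ for almost all $n$. Let $\mathcal S$ consist of the large $n$ satisfying this inequality and $4<\delta(n)\leq\Delta(n)$. By Theorems \ref{upper} and \ref{lower}, the set $\mathcal S$ has the required density.

Let $n\in\mathcal S$. For each field, extracting square roots of $D$ modulo the prime powers dividing $n$ takes expected time $(\log n)^{2+o(1)}$. Forming an ideal of norm $n$ and applying Cornacchia's algorithm to it takes time $(\log n)^{2+o(1)}$. On each candidate $\N(\nu-1)$ we run repeated Miller--Rabin tests in parallel with Bernstein's primality prover \cite{Ber}. The expected cost is $(\log n)^{2+o(1)}$ for a composite and $(\log n)^{4+o(1)}$ for the one prime. Thus the search takes expected time $O((\log n)^{4+\eps})$.

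The degree of the class polynomial and the bit length of its coefficients are at most $|D|^{1/2+o(1)}$. Summing the relevant $q$-expansions term by term to this precision and multiplying out computes it in time $|D|^{3/2+o(1)}$. A root $j\in\F_p$ is found in expected time $|D|^{1/2}(\log n)^{2+o(1)}$. Since $4<|D|<p$, there are two curves with invariant $j$, and their orders are $n$ and $2p+2-n$. By \cite[Theorem 3.2]{Sch}, for $p>229$ one of them has a point that is not killed by the order of the other. Random points therefore distinguish them in expected time $(\log n)^{2+o(1)}$. This proves Theorem \ref{main}.

\section{Background on primes, sieves and lattices}\label{sec3}

\subsection{Primes in ray classes}
For the facts about quadratic fields and Dirichlet characters that we use, see \cite{Cox} and \cite{Dav}. In particular $L(1,\chi_D)=|D|^{o(1)}$, and for $D<-4$ the class number is $|D|^{1/2}L(1,\chi_D)/\pi$.

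\begin{lemma}\label{pit}
Fix $Q\geq1$. Let $K$ be an imaginary quadratic field with $|D|\leq(\log x)^4$, having $H$ ray classes modulo $Q$. As $x\to\infty$, each ray class contains $(1+o(1))x/(H\log x)$ prime ideals of norm at most $x$, uniformly in $K$.
\end{lemma}

\begin{proof}
Apply the theorem of Thorner and Zaman \cite[Theorem 1.4]{TZ} to the ray class field over $K$. Since $\log x/\log(|D|Q)\to\infty$, it gives the count
\[
(1+o(1))H^{-1}\big(\operatorname{Li}(x)-\theta_1\operatorname{Li}(x^{\beta_1})\big).
\]
Here $|\theta_1|\leq1$, and $\beta_1$ is a possible exceptional zero attached to a real ray class character. Siegel's theorem for Hecke $L$-functions \cite{Fog} gives $1-\beta_1\gg_Q|D|^{-1/8}$, so that $x^{\beta_1}=o(x)$.
\end{proof}

\subsection{The fundamental lemma}
The following is a case of \cite[Fundamental Lemma 6.3]{IK}.

\begin{lemma}\label{fl}
Let $0<\eta<1/100$, and let $P$ be a product of distinct primes from $(10,X^{\eta^2})$. There are numbers $\lambda_e^\pm$ of modulus at most $1$, supported on the divisors $e\leq X^\eta$ of $P$, such that
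\[
\sum_{e\mid k}\lambda_e^-\leq 1_{(k,P)=1}\leq\sum_{e\mid k}\lambda_e^+
\]
for all $k$. Moreover, if $g$ is multiplicative and $0\leq g(p)\leq5/p$ for $p\mid P$, then
\[
\sum_e\lambda_e^\pm g(e)=(1+O(\eta))\prod_{p\mid P}(1-g(p)).
\]
\end{lemma}

\subsection{Poisson summation}
Let $F$ be a totally complex field of degree $2k$, where $k=1$ or $2$, with discriminant $D_F$. Let $\xi^{(1)},\dots,\xi^{(k)}$ be the images of $\xi\in F$ under pairwise non-conjugate embeddings. Let $\mf C$ and $\mf M$ be non-zero ideals of $\cO_F$. By a function on $\mf C$ \emph{of modulus} $\mf M$ we mean a function $f$ on $\mf C/\mf C\mf M$. We write $\mu(f)$ for its mean value, and
\[
\|f\|=\max_{\vartheta}\Big|\sum_{\xi\in\mf C/\mf C\mf M}f(\xi)\vartheta(\xi)\Big|,
\]
where $\vartheta$ runs over all additive characters of $\mf C/\mf C\mf M$. By the Chinese remainder theorem, both $\mu$ and $\|\cdot\|$ are multiplicative on products of functions with coprime moduli.

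\begin{lemma}\label{poisson}
Let $G$ be a smooth compactly supported function on $\C^k$. For any $t_1,\dots,t_k>0$,
\[
\sum_{\xi\in\mf C}f(\xi)G(t_1\xi^{(1)},\dots,t_k\xi^{(k)})=\frac{2^k\mu(f)}{|D_F|^{1/2}(t_1\cdots t_k)^2\,\N\mf C}\int_{\C^k}G+O_G\big(|D_F|^{1/2}\|f\|\big).
\]
\end{lemma}

\begin{proof}
Put $T=(t_1\cdots t_k)^2\,\N(\mf C\mf M)$. The image of $\mf C\mf M$ under $\xi\mapsto(t_i\xi^{(i)})$ is a lattice of covolume $2^{-k}|D_F|^{1/2}T$. Its dual under the pairing $2\operatorname{Re}\sum x_iy_i$ consists of the points $y=(\zeta^{(i)}/t_i)$ with $\zeta\in(\mf D\mf C\mf M)^{-1}$, where $\mf D$ is the different. If $y\neq0$ then $\prod|y_i|^2\geq(|D_F|T)^{-1}$, so $|y|\geq r:=(|D_F|T)^{-1/(2k)}$. By a packing argument, for every $\rho>0$ there are $O((\rho/r)^{2k})$ non-zero dual points with $|y|\leq\rho$. Therefore
\[
\sum_{y\neq0}|\widehat G(y)|\ll_G r^{-2k}=|D_F|T.
\]
Now apply Poisson summation to each coset of $\mf C\mf M$ in $\mf C$. The zero frequency gives the main term. The coefficient of any other $\widehat G(y)$ has modulus at most $\|f\|$ divided by the covolume.
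\end{proof}

\section{Proof of the upper bound}\label{sec4}

Put $\Delta=(\log X)^{2-\eps}$. If $n\leq X$ and \eqref{basic} holds, then $\nu-1$ generates a principal prime ideal of norm at most $2X$. Such an ideal has at most six generators. By Lemma \ref{pit} with $Q=1$ and Siegel's theorem, the number of $n\leq X$ with $\delta(n)\leq\Delta$ is
\[
\ll\frac X{\log X}\sum_{|D|\leq\Delta}\frac1{h(D)}\leq\frac{X\Delta^{1/2+o(1)}}{\log X},
\]
where $h(D)$ is the class number. Theorem \ref{upper} follows.

\section{Plan of the proof of the lower bound}\label{sec5}

Fix $0<\eps<1$ and a sufficiently small $\eta>0$, and set
\[
W=1/\eta,\qquad\Delta=(\log X)^{2+\eps},\qquad z=X^{\eta^2},\qquad R=X^{1/6-\eta}.
\]
Let $Q$ be an integer whose prime factors are exactly the primes up to $W$. For a residue class $a\pmod Q$ put $n_0=(a,Q)$ and $q=Q/n_0$. We call the class \emph{regular} if $4\prod_{p\leq W}p$ divides $q$. For $n$ in a regular class, $n/n_0$ is coprime to $Q$.

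From now on $X\to\infty$ with $\eps,\eta,Q,a$ fixed. The symbols $\ll$, $\asymp$ and $o(\cdot)$ may depend on these parameters, but \emph{the constant in $O(\cdot)$ is absolute}.

\begin{theorem}\label{regular}
If $a\pmod Q$ is regular and $X$ is large, then
\[
\#\{X<n\leq2X:\ n\equiv a\!\!\pmod Q,\ \ \delta(n)\leq8\Delta\}\geq\Big(\frac16-O(\sqrt\eta)\Big)\frac XQ.
\]
\end{theorem}

\begin{proof}[Deducing Theorem \ref{lower} from Theorem \ref{regular}]
Take $\eta<1/Q_0$ and $Q=\prod_{p\leq W}p^k$. If $k$ is large then $Q_0\mid Q$, and the irregular classes have total density at most $\sum_pp^{2-k}\leq\eta/Q_0$. Apply Theorem \ref{regular}, with $\eps/2$ in place of $\eps$, to each regular class contained in $a_0\pmod{Q_0}$. Sum over dyadic intervals and let $\eta\to0$.
\end{proof}

We now fix a regular class and introduce the objects used to prove Theorem \ref{regular}.

\subsection{The discriminants}
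Put $\iota=2$ if $2\,\|\,n_0$, and $\iota=1$ otherwise. To a prime $d$ we attach $D=-\iota^2d$. Choose one reduced residue class modulo $4\prod_{p\leq W}p$ whose members $d$ satisfy the following conditions.
\begin{itemize}
\item For odd $p\leq W$, we have $\chi_D(p)=1$ if $p\mid n_0$ and $\chi_D(p)=-1$ if $p\nmid n_0$.
\item Modulo $8$, we have $d\equiv3$ if $n_0$ is odd, $d\equiv a-1$ if $2\,\|\,n_0$, and $d\equiv7$ if $4\mid n_0$.
\end{itemize}
Let $\cD$ be the set of primes $d\in(\Delta,2\Delta]$ in this class, so that $|\cD|\asymp\Delta/\log\Delta$. For $d\in\cD$ the field $K=\Q(\sqrt{-d})$ has discriminant $D$ and units $\pm1$. The prime $2$ is inert, ramified and split in the three respective cases. We write $h_d$ for the class number. By genus theory, $\Cl_K/\Cl_K^2$ has order $\iota$. All estimates below are uniform in $d\in\cD$.

Put $P=\prod_{W<p<z}p$ and
\begin{alignat*}{2}
\gamma&=\prod_{p\leq W}\Big(1-\frac1p\Big),&\qquad U&=\prod_{p\leq W}\Big(1-\frac1p\Big)\Big(1-\frac{\chi_D(p)}p\Big),\\
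V&=\prod_{p\mid P}\Big(1-\frac1p\Big),&\qquad V_d&=\prod_{p\mid P}\Big(1-\frac1p\Big)\Big(1-\frac{\chi_D(p)}p\Big).
\end{alignat*}
Thus $U$ and $V_d$ are the proportions of invertible classes in $\cO_K$ modulo $Q$ and modulo $P$, and $U$ does not depend on $d$. The Siegel--Walfisz theorem gives $\sum_{p\geq z}\chi_D(p)/p=o(1)$, and so
\begin{equation}\label{mertens}
L(1,\chi_D)UV_d=(1+o(1))\gamma V.
\end{equation}

\subsection{The small primes}
Choose an ideal $\mf n_d$ of norm $n_0$ as follows. If $p^k\,\|\,n_0$ with $k\geq1$, take a prime $\mf p$ above $p$. The $p$-part of $\mf n_d$ is $\mf p^k$, except that when $p=2$ and $k\geq2$ it is $\mf p^{k-1}\overline{\mf p}$. Define
\[
\cV_d=\{\nu\in\mf n_d:\ \N\nu\equiv a\!\!\pmod Q,\ \ (\N(\nu-1),Q)=1\}.
\]
This is a union of classes modulo $Q\cO_K$, and we compute its density.

An element of $\cV_d$ generates $\mf n_d\otimes\Z_p$ for each $p\leq W$, and the elements with this property have density $U/n_0$ in $\cO_K$. The norm maps the local units onto $\Z_p^\times$, except when $p=2$ ramifies. In that case the image is $1+4\Z_2$, and the generators have norms filling the class $1+d\equiv a\pmod8$. So a proportion $\iota/\phi(q)$ of the local generators satisfy $\N\nu\equiv a\pmod Q$.

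Among the generators of $\mf n_d\otimes\Z_p$ having any one such norm, the proportion with $p\nmid\N(\nu-1)$ is
\begin{equation}\label{sigmap}
\sigma_p=\begin{cases}
p/(p+1)&\text{if }a\equiv1\pmod p,\\
(p-2)/(p-1)&\text{if $p$ is odd and }p\mid a,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, if $p\nmid a$ then $\nu$ is equidistributed among the $p+1$ elements of $\F_{p^2}$ of norm $a$. If $p\mid a$ is odd, then $\nu$ vanishes modulo $\mf p$ and is equidistributed among the units modulo $\overline{\mf p}$. If $p=2$ divides $a$, then every prime above $2$ divides $\nu$. Put $\sigma=\prod_{p\leq W}\sigma_p>0$. Since $n_0\phi(q)=Q\gamma$, we conclude that
\begin{equation}\label{density}
\mu(1_{\cV_d})=\frac{\iota\sigma U}{Q\gamma}.
\end{equation}

\subsection{The sieve weights}
The letters $\mf e,\mf f$ will denote squarefree ideals of $\cO_K$ whose prime factors have degree one and norm at least $z$. Such primes are split. Put $J_d=\sum_{\N\mf f\leq R}1/\phi(\mf f)$. Selberg's diagonalization \cite[Chapter 6]{IK} provides real numbers $\lambda_{\mf f}$, supported on $\N\mf f\leq R$, with $\lambda_{(1)}=1$ and $|\lambda_{\mf f}|\leq1$, such that
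\[
\theta_d(\alpha):=\Big(\sum_{\mf f\mid\alpha}\lambda_{\mf f}\Big)^2=\sum_{\mf e\mid\alpha}c_{\mf e}
\qquad\text{has}\qquad\sum_{\mf e}\frac{c_{\mf e}}{\N\mf e}=\frac1{J_d}.
\]
Here $c_{\mf e}=\sum_{[\mf f_1,\mf f_2]=\mf e}\lambda_{\mf f_1}\lambda_{\mf f_2}$ is supported on $\N\mf e\leq R^2$. As $z$ is a fixed power of $X$, we have
\begin{equation}\label{bounded}
c_{\mf e}\ll1,\qquad\sum_{\N\mf e\leq R^2}\frac1{\N\mf e}\ll1,\qquad J_d\asymp1,\qquad\theta_d(\alpha)\ll1\quad(0<\N\alpha\leq3X).
\end{equation}

Define
\[
w_d(\nu)=1_{\cV_d}(\nu)\,1_{(\N(\nu-1),P)=1}\,\theta_d(\nu-1),\qquad F_d(n)=\frac1{A_d}\sum_{\N\nu=n}w_d(\nu),
\]
where
\begin{equation}\label{Ad}
A_d=\frac{2\iota\sigma V}{h_dJ_d}=\frac{\Delta^{-1/2+o(1)}}{\log X}.
\end{equation}
Note that $w_d\geq0$, and that $w_d(\nu)=1$ if $\nu\in\cV_d$ and $\N(\nu-1)$ is a prime exceeding $R$.

Fix a smooth function $\Phi:\R\to[0,1]$, supported in $(1,2)$, with $\Phi_0:=\int\Phi\geq1-\eta$. For a function $f$ on the integers write
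\[
\langle f\rangle=\frac Q{\Phi_0X}\sum_{n\equiv a\,(\mathrm{mod}\,Q)}\Phi(n/X)f(n),
\]
so that $\langle1\rangle=1+o(1)$. Finally let $\cG=\{n:\delta(n)\leq8\Delta\}$.

\subsection{Five propositions}
The first two propositions give the total mass of $F_d$ and the part of it due to primes.

\begin{proposition}\label{pA}
For $d\in\cD$ and large $X$, we have $\langle F_d\rangle=1+O(\eta)$.
\end{proposition}

\begin{proposition}\label{pB}
For $d\in\cD$, we have $\langle1_{\cG}F_d\rangle\geq\frac16-\eta-o(1)$.
\end{proposition}

The next two control the second moment. Only upper bounds are needed.

\begin{proposition}\label{pC}
For distinct $d,d'\in\cD$, we have
\[
\langle F_dF_{d'}\rangle\leq(1+O(\eta))\,\gamma L(1,\chi_{dd'})+o(1).
\]
\end{proposition}

\begin{proposition}\label{pD}
For $d\in\cD$, we have $\langle F_d^2\rangle\leq\Delta^{1/2+o(1)}\log X$.
\end{proposition}

The last one averages the $L$-values in Proposition \ref{pC}.

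\begin{proposition}\label{pE}
For large $X$,
\[
\frac{\gamma}{|\cD|^2}\sum_{\substack{d,d'\in\cD\\d\neq d'}}L(1,\chi_{dd'})\leq1+O(\eta).
\]
\end{proposition}

\section{Deducing Theorem \ref{regular} from the five propositions}\label{sec6}

Put $F=|\cD|^{-1}\sum_{d\in\cD}F_d$. By Proposition \ref{pD}, the terms with $d=d'$ contribute at most $\Delta^{-1/2+o(1)}\log X=o(1)$ to $\langle F^2\rangle$. By Propositions \ref{pC} and \ref{pE}, the other terms contribute at most $1+O(\eta)$. With Proposition \ref{pA} this gives
\[
\langle(F-1)^2\rangle=\langle F^2\rangle-2\langle F\rangle+\langle1\rangle=O(\eta).
\]
Proposition \ref{pB} and the Cauchy--Schwarz inequality now show that
\[
\langle1_{\cG}\rangle=\langle1_{\cG}F\rangle-\langle1_{\cG}(F-1)\rangle\geq\tfrac16-O(\sqrt\eta).
\]
Since $\Phi\leq1_{(1,2]}$ and $\Phi_0\geq1-\eta$, Theorem \ref{regular} follows.

\section{Proof of Proposition \ref{pE}}\label{sec7}

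We follow the argument of \cite[Proposition 5.5]{GS}. For distinct $d,d'\in\cD$, the integer $dd'\equiv1\pmod8$ is a fundamental discriminant, and $\chi_{dd'}(k)$ is the Jacobi symbol $(\frac k{dd'})$. Put $M=\Delta^{3/2}$ and $T=(\log\Delta)^{20}$. By the P\'olya--Vinogradov inequality,
\[
L(1,\chi_{dd'})=\sum_{k\leq M}\frac1k\Big(\frac k{dd'}\Big)+o(1).
\]

If $k_1k_2$ is not a square, then $\ell\mapsto(\frac{k_1k_2}\ell)$, for odd $\ell$, is a non-principal character modulo $4k_1k_2$. The same inequality therefore gives
\[
\sum_{\substack{\ell\leq4\Delta^2\\\ell\text{ odd}}}\Big|\sum_{T<k\leq M}\frac1k\Big(\frac k\ell\Big)\Big|^2\ll\Delta^2\sum_{k>T}\frac{\tau(k^2)}{k^2}+M\log M\ll\Delta^2T^{-1/2},
\]
where $\tau$ is the divisor function. By Cauchy--Schwarz, the terms with $k>T$ contribute $\ll\Delta^2T^{-1/4}=o(|\cD|^2)$ to the sum over $d\neq d'$.

The terms with $k\leq T$ contribute at most
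\[
\sum_{k\leq T}\frac1k\Big(\sum_{d\in\cD}\Big(\frac kd\Big)\Big)^2.
\]
If a prime exceeding $W$ divides $k$ to an odd power, then it divides the conductor of $(\frac k\cdot)$ but not the modulus defining $\cD$. The inner sum is then $\ll\Delta(\log\Delta)^{-5}$ by Siegel--Walfisz, and such $k$ contribute $o(|\cD|^2)$. The reciprocals of the remaining $k$ sum to at most
\[
\gamma^{-1}\prod_{p>W}(1-p^{-2})^{-1}=\gamma^{-1}(1+O(\eta)).
\]
Bounding their inner sums by $|\cD|$ completes the proof.

\section{Proofs of Propositions \ref{pA} and \ref{pB}}\label{sec8}

Take $G(x)=\Phi(|x|^2)$ and $t_1=X^{-1/2}$ in Lemma \ref{poisson}. For a periodic function $f$ on an ideal $\mf b$ of $\cO_K$, the class number formula gives
\begin{equation}\label{count}
\sum_{\nu\in\mf b}f(\nu)\Phi\Big(\frac{\N\nu}X\Big)-\frac{2L(1,\chi_D)}{h_d}\cdot\frac{\mu(f)\Phi_0X}{\N\mf b}\ll\Delta^{1/2}\|f\|.
\end{equation}

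\begin{proof}[Proof of Proposition \ref{pA}]
Bound the factor $1_{(\N(\nu-1),P)=1}$ in $w_d$ above and below by Lemma \ref{fl}, and expand $\theta_d$. We are left with the conditions
\[
\nu\in\cV_d,\qquad e\mid\N(\nu-1),\qquad\mf e\mid\nu-1,
\]
whose moduli $Q$, $e$ and $\mf e$ are pairwise coprime. They select at most $(Qe)^2$ classes, so the errors from \eqref{count} total at most $X^{3\eta+o(1)}R^2\leq X^{1/2}$. The second condition has density $g(e)$, where $g$ is multiplicative and $1-g(p)=\prod_{\mf p\mid p}(1-1/\N\mf p)$. By \eqref{density} and \eqref{Ad},
\[
\langle F_d\rangle=(1+O(\eta))\frac Q{A_d}\cdot\frac{2L(1,\chi_D)}{h_d}\cdot\frac{\iota\sigma U}{Q\gamma}\cdot\frac{V_d}{J_d}+o(1)=(1+O(\eta))\frac{L(1,\chi_D)UV_d}{\gamma V}+o(1).
\]
Now use \eqref{mertens}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pB}]
We retain only those $\nu\in\cV_d$ for which $\N(\nu-1)$ is prime. For these, $\N\nu\in\cG$ and $w_d(\nu)=1$. By \eqref{density}, the set $\cV_d-1$ consists of $\iota\sigma UQ/\gamma$ invertible classes modulo $Q$. The elements of any one such class correspond bijectively to the integral ideals in a ray class, and the number of ray classes is $h_dUQ^2/2$. Prime ideals of degree two are negligible, and so is the change from $\Phi(\N\nu/X)$ to $\Phi(\N(\nu-1)/X)$. Lemma \ref{pit} and partial summation therefore give
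\begin{equation}\label{primes}
\langle1_{\cG}F_d\rangle\geq(1+o(1))\frac{2\iota\sigma}{A_dh_d\gamma\log X}=(1+o(1))\frac{J_d}{\gamma V\log X}.
\end{equation}

Let $J$ be the sum of $1/k$ over the integers $k\leq R$ with no prime factor below $z$. Then $\log R\leq\sum_{k\leq R}1/k\leq J/(\gamma V)$. We claim that $J_d=J+o(1)$. Place a mass $1/\N\mf p$ at $\log\N\mf p/\log X$ for each prime $\mf p$ of degree one. By Lemma \ref{pit} the resulting measure on $[\eta^2,1]$ converges weakly to $dt/t$, as does its analogue for rational primes. Repeated prime factors contribute $\ll1/z$. Hence both $J_d$ and $J$ converge to the finite sum
\[
1+\sum_{j\geq1}\frac1{j!}\int_{\substack{t_1,\dots,t_j\geq\eta^2\\t_1+\dots+t_j\leq1/6-\eta}}\frac{dt_1\cdots dt_j}{t_1\cdots t_j}.
\]
This proves the claim, and so the right side of \eqref{primes} is at least $(1+o(1))\log R/\log X$.
\end{proof}

\section{Norms from a biquadratic field}\label{sec9}

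Fix distinct $d,d'\in\cD$, with fields $K,K'$ of discriminants $D,D'$, and let $B=KK'$. The third quadratic subfield of $B$ is $\Q(\sqrt{dd'})$. The only roots of unity in $B$ are $\pm1$. Writing $h_B$ for its class number and $\Reg$ for its regulator, the residue of its zeta function is
\begin{equation}\label{residue}
\rho_B=\frac{2\pi^2h_B\Reg}{|D_B|^{1/2}}=L(1,\chi_D)L(1,\chi_{D'})L(1,\chi_{dd'}).
\end{equation}
Also $|D_B|=DD'dd'\ll\Delta^4$, and so $h_B\Reg\,|D_B|^{1/2}\leq X^{o(1)}$.

\begin{lemma}\label{param}
Let $\mf a\subset\cO_K$ and $\mf a'\subset\cO_{K'}$ be ideals of the same odd norm. Then there are a positive integer $m$ and an ideal $\mf A\subset\cO_B$ with
\[
\mf a=m\,\N_{B/K}\mf A,\qquad\mf a'=m\,\N_{B/K'}\mf A.
\]
\end{lemma}

\begin{proof}
We may assume that the norm is a power of an odd prime $p$. Suppose first that $p$ is inert in one of the fields, say $K$. Then $\mf a=(p^j)$ and $\N\mf a'=p^{2j}$. Whatever the splitting of $p$ in $K'$, we may write $\mf a'=p^i\mf b^2$ with $\N\mf b=p^{j-i}$. Take $m=p^i$ and $\mf A=\mf b\cO_B$.

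Now suppose that $p$ is inert in neither field. It does not ramify in both, so it splits in one of them, and every prime of $B$ above $p$ has degree one. Given primes $\mf p$ of $K$ and $\mf p'$ of $K'$ above $p$, some prime of $B$ lies above both, since $\operatorname{Gal}(B/K')$ acts transitively on the primes of $K$ above $p$. Its relative norms are $\mf p$ and $\mf p'$. Pair off the prime factors of $\mf a$ with those of $\mf a'$ and take $m=1$.
\end{proof}

Call an ideal $\mf C\subset\cO_B$ \emph{suitable} if there are $\beta\in K^\times$ and $\beta'\in K'^\times$ with
\[
\mf n_d=\beta\,\N_{B/K}\mf C,\qquad\mf n_{d'}=\beta'\,\N_{B/K'}\mf C.
\]
This depends only on the class of $\mf C$. There are then four choices of $(\beta,\beta')$.

\begin{lemma}\label{classes}
There are at most $\iota h_B/(h_dh_{d'})$ suitable ideal classes.
\end{lemma}

\begin{proof}
The suitable classes form a fibre of the norm map $\Cl_B\to\Cl_K\times\Cl_{K'}$, so it suffices to show that the image has index at most $\iota$. If $\mf a\subset\cO_K$, then $\mf a\cO_B$ maps to $([\mf a]^2,1)$, and similarly for $K'$. Thus the image contains the subgroup of squares, which has index $\iota^2$. This settles the case $\iota=1$.

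If $\iota=2$, choose a prime $p\equiv3\pmod4$ that splits in both $K$ and $K'$. The genus character $\chi_{-4}\circ\N$ takes the value $-1$ on the primes of $K$ above $p$. A prime of $B$ above $p$ therefore maps outside the subgroup of squares, and the index is at most $2$.
\end{proof}

For the rest of this section fix a suitable $\mf C$, a choice of $(\beta,\beta')$, and an integer $m\geq1$ coprime to $Q$. To $\xi\in\mf C$ we attach
\begin{equation}\label{nu}
\nu=m\beta\,\N_{B/K}\xi\in\mf n_d,\qquad\nu'=m\beta'\,\N_{B/K'}\xi\in\mf n_{d'}.
\end{equation}
Both have norm $m^2n_0\N\xi/\N\mf C$. To study them at a prime $p$, divide $\xi$ by a generator of $\mf C\otimes\Z_p$ and call the quotient $\xi_p\in\cO_B\otimes\Z_p$. Then
\[
\nu=\beta_p\,\N_{B/K}\xi_p,\qquad\nu'=\beta'_p\,\N_{B/K'}\xi_p,
\]
where $\beta_p$ and $\beta'_p$ are local generators of $m\mf n_d$ and $m\mf n_{d'}$ with equal norms.

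\begin{lemma}\label{small}
The indicator function of the set of $\xi\in\mf C$ with $\nu\in\cV_d$ and $\nu'\in\cV_{d'}$ has modulus $Q\cO_B$ and mean value $\iota\sigma^2U^2/\phi(q)$.
\end{lemma}

\begin{proof}
The statement about the modulus is clear. Let $p\leq W$. Since $dd'$ is a square in $\Q_p$, we may identify both $\cO_K\otimes\Z_p$ and $\cO_{K'}\otimes\Z_p$ with one ring $\cO_p$, and $\cO_B\otimes\Z_p$ with $\cO_p\times\cO_p$. The relative norms of $\xi_p=(x,y)$ are then $xy$ and $x\overline y$.

The condition $\nu\in\cV_d$ forces $x$ and $y$ to be units for every $p\leq W$, which has probability $U^2$. Given this, $\nu$ is equidistributed among the local generators of $\mf n_d$, and is independent of $y$. As in the proof of \eqref{density}, it lies in $\cV_d$ with probability $\iota\sigma/\phi(q)$.

Now fix $\nu$, and note that $\nu'=\nu(\beta'_p/\beta_p)(\overline y/y)$. If $p$ is unramified in $K$, then $\overline y/y$ is equidistributed among the units of norm one. This follows from Hilbert's Theorem 90 if $p$ is inert, and is immediate if $p$ splits. So $\nu'$ is equidistributed among the local generators of $\mf n_{d'}$ of norm $\N\nu$, and by \eqref{sigmap} we have $p\nmid\N(\nu'-1)$ with probability $\sigma_p$. If $p=2$ is ramified, the condition is automatic and $\sigma_2=1$. Multiplying over $p\leq W$ gives the remaining factor $\sigma$.
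\end{proof}

\begin{lemma}\label{large}
Let $p\nmid Qmdd'$.
\begin{enumerate}
\item Let $\mf p$ be a prime of $K$ above $p$, and let $f(\xi)$ be the indicator function of $\mf p\mid\nu-1$. Then $f$ has modulus $\mf p\cO_B$ and $\mu(f)=\N\mf p^{-1}\pm\N\mf p^{-2}$. If $\N\mf p=p$, then $\|f-\mu(f)\|\leq2\sqrt p$. The same holds for $K'$.
\item Suppose that $p$ splits in $K$ and in $K'$. Let $\mf r\neq(1)$ and $\mf r'\neq(1)$ be divisors of $p\cO_K$ and $p\cO_{K'}$, and let $f(\xi)$ be the indicator function of the conditions $\mf r\mid\nu-1$ and $\mf r'\mid\nu'-1$. Then $f$ has modulus $\mf r\cO_B\cap\mf r'\cO_B$, and $\mu(f)\leq p^{-2}$ and $\|f-\mu(f)\|\leq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The prime $p$ is unramified in $B$, and $\beta_p,\beta_p'$ are units. Subtracting $\mu(f)$ removes the Fourier coefficient at the trivial character and leaves the others unchanged.

In (1), the ring $\cO_B/\mf p\cO_B$ is a quadratic \'etale algebra over $\cO_K/\mf p$, and the condition prescribes a non-zero value for the norm of $\xi_p$. This defines a conic with $\N\mf p\pm1$ points. When $\N\mf p=p$, the sum of a non-trivial additive character over the conic is, up to sign, a Kloosterman sum $\sum_{x\in\F_p^\times}e^{2\pi i(x+c/x)/p}$, possibly with $c=0$. Weil's bound \cite[Chapter 11]{IK} shows that it has modulus at most $2\sqrt p$.

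In (2), the prime $p$ splits completely in $B$. Arrange the residues of $\xi_p$ modulo the four primes above $p$ in a $2\times2$ array, with rows indexed by the primes of $K$ and columns by those of $K'$. The conditions prescribe non-zero values for the products along some rows and columns, including at least one row and one column. They involve three or four entries, and these are all determined by the entry where a prescribed row meets a prescribed column. Thus $f$ is supported on fewer than $p$ classes, out of $p^3$ or $p^4$. Both bounds follow.
\end{proof}

\section{Proof of Proposition \ref{pC}}\label{sec10}

We keep the notation of Section \ref{sec9}, and must bound
\[
\Sigma=\sum_{\N\nu=\N\nu'}\Phi\Big(\frac{\N\nu}X\Big)w_d(\nu)w_{d'}(\nu')=\frac{\Phi_0X}Q A_dA_{d'}\langle F_dF_{d'}\rangle.
\]
For a pair contributing to $\Sigma$, apply Lemma \ref{param} to $\nu\mf n_d^{-1}$ and $\nu'\mf n_{d'}^{-1}$. This gives an integer $m$ coprime to $Q$, and an ideal $\mf A$ whose inverse class is suitable. If $m\geq z$ then $\N\nu$ is divisible by a square at least $z^2$. By \eqref{bounded} and the divisor bound, such pairs contribute at most $X^{1+o(1)}/z$.

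Choose an integral ideal $\mf C$ in each suitable class. For the remaining pairs we have $\mf A\mf C=(\xi)$ for one such $\mf C$. Given any generator $\xi$, the pair $(\nu,\nu')$ has the form \eqref{nu} for one of the four choices of $(\beta,\beta')$.

To account for the units, fix a smooth compactly supported $\psi\geq0$ with $\int\psi=1$. Multiplication by a fundamental unit shifts $\log|\xi^{(1)}/\xi^{(2)}|$ by $\pm\Reg$. Hence, as $\xi$ runs over the generators of a non-zero principal ideal,
\[
\frac12\int_0^{\Reg}\sum_\xi\psi\big(\log|\xi^{(1)}/\xi^{(2)}|-t\big)\,dt=1.
\]
For a function $f$ on $\mf C$ define
\[
S(f)=\frac12\int_0^{\Reg}\sum_{0\neq\xi\in\mf C}f(\xi)\,\Phi\Big(\frac{m^2n_0\N\xi}{X\,\N\mf C}\Big)\psi\big(\log|\xi^{(1)}/\xi^{(2)}|-t\big)\,dt.
\]
Since the weights are non-negative, it does not matter if a pair is counted more than once. Therefore
\begin{equation}\label{unfold}
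\Sigma\leq\sum_{\substack{m<z\\(m,Q)=1}}\ \sum_{\mf C,\beta,\beta'}S\big(w_d(\nu)w_{d'}(\nu')\big)+X^{1-\eta^2+o(1)}.
\end{equation}

We evaluate $S(f)$ for periodic $f$ using Lemma \ref{poisson}, with
\[
G(x_1,x_2)=\Phi(|x_1x_2|^2)\,\psi(\log|x_1/x_2|),\qquad(t_1t_2)^2=\frac{m^2n_0}{X\,\N\mf C},\qquad\frac{t_1}{t_2}=e^{-t}.
\]
The function $G$ does not depend on $t$, and polar coordinates give $\int G=\pi^2\Phi_0$. By \eqref{residue},
\begin{equation}\label{Sf}
S(f)-\mu(f)\frac{\rho_B}{h_B}\cdot\frac{\Phi_0X}{m^2n_0}\ll\Reg\,|D_B|^{1/2}\|f\|.
\end{equation}

Now fix $m,\mf C,\beta,\beta'$. Let $\lambda_e^+$ be the weights of Lemma \ref{fl} for $P_m=P/(P,mdd')$. Then
\begin{equation}\label{expand}
w_d(\nu)w_{d'}(\nu')\leq\sum_{e,\mf e,\mf e'}\lambda_e^+c_{\mf e}c_{\mf e'}\,f_0(\xi)f_e(\xi)f_{\mf e,\mf e'}(\xi),
\end{equation}
where $c_{\mf e'}$ denotes the coefficients of $\theta_{d'}$. Here $f_0$ is the function in Lemma \ref{small}, $f_e$ indicates that $e\mid\N(\nu-1)\N(\nu'-1)$, and $f_{\mf e,\mf e'}$ indicates that $\mf e\mid\nu-1$ and $\mf e'\mid\nu'-1$. The moduli of these three functions are pairwise coprime. We apply \eqref{Sf} to each term of \eqref{expand}.

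\subsection{The error terms}
The function $f_0f_e$ has modulus $Qe\cO_B$, so $\|f_0f_e\|\leq(Qe)^4$. Write $f_{\mf e,\mf e'}=u_1\cdots u_r$, taking one factor as in Lemma \ref{large}(2) for each prime dividing $(\N\mf e,\N\mf e')$, and one as in Lemma \ref{large}(1) for each remaining prime factor of $\mf e$ or $\mf e'$. That lemma applies because the rational primes involved are at least $z$. The $u_i$ have coprime moduli, and $r\ll1$. Now expand
\[
f_0f_ef_{\mf e,\mf e'}=\sum_{I\subset\{1,\dots,r\}}\Big(\prod_{i\notin I}\mu(u_i)\Big)\,f_0f_e\prod_{i\in I}\big(u_i-\mu(u_i)\big),
\]
and give each summand the product of the moduli of its non-constant factors. Using \eqref{Sf} on each summand, we obtain the main term corresponding to $\mu(f_0f_ef_{\mf e,\mf e'})$, with an error
\[
\ll\Reg\,|D_B|^{1/2}e^4\prod_{i=1}^r\big(1+\|u_i-\mu(u_i)\|\big)\ll\Reg\,|D_B|^{1/2}e^4(\N\mf e\,\N\mf e')^{1/2}.
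\]
Sum this over $m<z$, over at most $4h_B$ choices of $\mf C,\beta,\beta'$, over $e\leq X^\eta$, and over $\N\mf e,\N\mf e'\leq R^2$. The total is at most
\begin{equation}\label{error}
zX^{5\eta+o(1)}R^6=X^{1-\eta+\eta^2+o(1)}.
\end{equation}

\subsection{The main terms}
The mean value of $f_0$ is given by Lemma \ref{small}. Next, $g(e)=\mu(f_e)$ is multiplicative on the divisors of $P_m$. The function $f_p$ indicates a union of at most four events, one for each prime of $K$ or $K'$ above $p$. By Lemma \ref{large}, any two of these occur together with probability $O(p^{-2})$. Hence $g(p)\leq4(p+1)/p^2\leq5/p$ and
\[
g(p)=\frac{2+\chi_D(p)+\chi_{D'}(p)}p+O(p^{-2}).
\]
Since $\sum_{p>W}p^{-2}=O(\eta)$ and $d,d'>W$, Lemma \ref{fl} gives
\[
\sum_e\lambda_e^+g(e)=(1+O(\eta))\,V_dV_{d'}\prod_{p\mid m}\big(1+O(1/p)\big).
\]

It remains to treat $f_{\mf e,\mf e'}$. If $\N\mf e$ and $\N\mf e'$ are coprime, then Lemma \ref{large}(1) shows that $\mu(f_{\mf e,\mf e'})=(1+o(1))/(\N\mf e\,\N\mf e')$. Over all other pairs, both $\mu(f_{\mf e,\mf e'})$ and $1/(\N\mf e\,\N\mf e')$ have sum
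\[
\ll\Big(\sum_{p\geq z}p^{-2}\Big)\prod_{z\leq p\leq R^2}\big(1+O(1/p)\big)\ll1/z,
\]
by both parts of Lemma \ref{large}. In view of \eqref{bounded},
\[
\sum_{\mf e,\mf e'}c_{\mf e}c_{\mf e'}\,\mu(f_{\mf e,\mf e'})=\frac{1+o(1)}{J_dJ_{d'}}.
\]

Finally,
\[
\sum_{(m,Q)=1}\frac1{m^2}\prod_{p\mid m}\big(1+O(1/p)\big)=1+O(\eta).
\]
Using Lemma \ref{classes}, the main terms contribute to \eqref{unfold} at most $1+O(\eta)$ times
\[
\frac{4\iota h_B}{h_dh_{d'}}\cdot\frac{\rho_B}{h_B}\cdot\frac{\Phi_0X}{n_0}\cdot\frac{\iota\sigma^2U^2}{\phi(q)}\cdot\frac{V_dV_{d'}}{J_dJ_{d'}}=\frac{\Phi_0X}QA_dA_{d'}\cdot\frac{\rho_BU^2V_dV_{d'}}{\gamma V^2}.
\]
By \eqref{mertens} and \eqref{residue}, the last fraction is $(1+o(1))\gamma L(1,\chi_{dd'})$. By \eqref{Ad}, the errors in \eqref{unfold} and \eqref{error} are $o(XA_dA_{d'})$. Proposition \ref{pC} follows.

\section{Proof of Proposition \ref{pD}}\label{sec11}

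Let $\nu,\nu'\in\cO_K$ have the same norm, lying in $(X,2X)$, and let $\mf g$ be their greatest common ideal divisor. Coprime ideals of equal norm are conjugate, so $(\nu)=\mf g\mf b$ and $(\nu')=\mf g\overline{\mf b}$ for some ideal $\mf b$. Then $\mf b$ and $\overline{\mf b}$ lie in the same class, so $\mf b^2$ is principal, and hence so is $\mf g^2$. One of $\mf g$ and $\mf b$ has norm at most $\sqrt{2X}$, and either of them together with $\nu$ determines $\nu'$ up to sign. By \eqref{bounded},
\[
XA_d^2\langle F_d^2\rangle\ll\sum_{\substack{\N\mf b\leq\sqrt{2X}\\\mf b^2\text{ principal}}}\ \sum_{\substack{\nu\in\mf b\\(\N(\nu-1),P)=1}}\Phi\Big(\frac{\N\nu}X\Big).
\]

We estimate the inner sum using Lemma \ref{fl} and \eqref{count}. The local densities are now given by $1-g(p)=\prod_{\mf p\mid p,\,\mf p\nmid\mf b}(1-1/\N\mf p)$. So the inner sum is
\[
\ll\frac{XV_d}{\Delta^{1/2}\phi(\mf b)}+\Delta^{1/2}X^{3\eta}\ll\frac{X\Delta^{-1/2+o(1)}}{\N\mf b\,\log X}.
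\]
In the last step we used \eqref{mertens} and the bound $\N\mf b/\phi(\mf b)\ll(\log\log X)^2=\Delta^{o(1)}$.

The ideals $\mf b$ lie in at most two classes. If a class corresponds to a reduced form with leading coefficient $A\leq|D|^{1/2}$, then for $t\geq1$ the number of its ideals of norm at most $t$ is
\[
\ll\big(1+\sqrt{t/A}\big)\big(1+\sqrt{At/|D|}\big)\ll\sqrt t+t\Delta^{-1/2}.
\]
Partial summation gives $\sum_{\mf b}1/\N\mf b\ll1+\Delta^{-1/2}\log X\ll1$. Hence
\[
A_d^2\langle F_d^2\rangle\leq\frac{\Delta^{-1/2+o(1)}}{\log X},
\]
and Proposition \ref{pD} follows from \eqref{Ad}. This completes the proofs of Theorems \ref{lower} and \ref{main}.

\end{document}
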